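\documentclass[reqno]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[colorlinks=true,allcolors=violet]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\arity}{ar}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}[1]{\mathcal{C}^{#1}}
\newcommand{\mC}[1]{\mathrm{m}\mathcal{C}^{#1}}
\newcommand{\E}[1]{\mathcal{E}^{#1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eqclass}[1]{\llbracket#1\rrbracket}

\begin{document}

\title{\texorpdfstring{$\omega$}{omega}-equifibrations via coinduction up to congruence}
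\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii, Hoshino, and Maehara characterised the $\omega$-equifibrations between Batanin--Leinster weak $\omega$-categories by a right lifting property against coherent walking equivalences.
We give a short proof of their theorem, starting from the definition of weak $\omega$-category.
Its main ingredient is a principle of coinduction up to congruence.
This principle shows in one step that equivalence cells are closed under composition and whiskering, and that separate left and right inverses suffice to define them.
No analysis of pasting diagrams is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to give a short and self-contained proof of the main theorem of \cite{FHM3}, which concerns weak $\omega$-categories as defined by Batanin \cite{Batanin} and Leinster \cite{Leinster}.
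A strict $\omega$-functor $f\colon X\to Y$ between these is an \emph{$\omega$-equifibration} when every equivalence cell $fx\to y$ of $Y$ is the image of an equivalence cell with source $x$.
The theorem says that this is the right lifting property with respect to certain maps $\C{n-1}\to\E{n}$.
Here $\C{n-1}$ is free on an $(n-1)$-cell, and $\E{n}$ is free on an $n$-cell $u\colon x\to y$, cells
\[
v,w\colon y\to x,\qquad p\colon u\ast v\to\id(x),\qquad q\colon w\ast u\to\id(y),
\]
four cells of the same kind for each of $p$ and $q$, and so on indefinitely.

The proof in \cite{FHM3} rests on three facts about equivalence cells.
\begin{enumerate}
\item[(a)] Equivalences are closed under composition and whiskering.
This comes from the pasting theorem \cite[Theorem~3.3.7]{FHM1}, whose proof is an induction on pasting diagrams inside a coinduction.
\item[(b)] The generator $u$ of $\E{n}$ is an equivalence, although its left and right inverses are distinct.
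In \cite[Section~3]{FHM3}, this is shown by adapting the proof of the pasting theorem to cells with separate inverses, and then treating the inverses themselves by a second coinduction.
\item[(c)] One can divide by an equivalence.
This comes from \cite[Theorem~3.2.14]{FHM2}.
\end{enumerate}
These facts are combined with a lifting argument and with the small object argument for marked weak $\omega$-categories.

The difficulty in (a) and (b) is that the familiar calculations with inverses take place in a category of cells modulo equivalence, and one needs (a) to know that this category exists.
We avoid the circle by calculating modulo an arbitrary \emph{congruence} $\approx$, for which the quotient categories exist by definition.
The key observation is that being isomorphic in these categories is again a congruence $\approx^+$.
Suppose now that $\approx$ is generated by a set of cells, each of which is invertible modulo $\approx$.
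Then $\approx$ is contained in $\approx^+$ by minimality, and this inclusion is exactly what the coinductive definition of equivalence asks for.
Both (a) and (b) follow, the latter because a morphism with a left and a right inverse is an isomorphism.

As for (c), the only case needed is the elementary one known from bicategories, and we prove it directly.
The theorem then follows by lifting the generators of $\E{n}$ in order of dimension.

In \cite{FHM3}, the theorem is also proved for other models of $\E{n}$, including models built from half-adjoint equivalences, and we recover all of these versions.
We do not revisit the subsequent comparisons made there with the folk model structure \cite{LMW} and with the strict walking $\omega$-equivalence of \cite{OR}.

\subsection*{Related work}
Coinduction up to congruence is a standard technique for bisimulations; see \cite{BP,BPPR}.
The idea of enlarging a set of cells by a closure operation before applying coinduction appears in \cite[Section~3.2]{Had} and in \cite{FHM1,FHM3}.
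What is new here, to our knowledge, is the use of the operation ${\approx}\mapsto{\approx^+}$ on congruences, which makes it unnecessary to construct any witnesses of invertibility by hand.
Another proof of the pasting theorem was given by Benjamin and Markakis \cite{BM}.
Fact (b) goes back to Rice \cite{Rice}, and is proved for strict $\omega$-categories in \cite[Section~1.2]{HLOR} through a sequence of closure lemmas.
Benjamin, Champin, and Markakis \cite{BCM1,BCM2} have recently given finite descriptions of $\E{n}$; they refer to \cite{FHM3} for the lifting theorem.

The two-step correction used in Lemma~\ref{lem:lifting} is not new.
It is the argument of \cite[Subsection~4.4 and Appendix~C]{FHM3}, which draws on Lack \cite{Lack}, stated so that one lemma covers all of its uses.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation.
In Section~\ref{sec:equivalences} we establish the coinduction principle and deduce the facts we need about equivalence cells.
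The main theorem is proved in Section~\ref{sec:equifibrations}, which ends with its extension to other models of $\E{n}$.
The half-adjoint models are treated in Appendix~\ref{app:half-adjoint}, on which nothing else depends.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the parts of the definition of weak $\omega$-category that will be used.
Full details can be found in \cite[Section~9.2]{Leinster} or \cite[Section~2]{FHM2}.

\subsection{Strict and weak \texorpdfstring{$\omega$}{omega}-categories}
For a cell $u$ of a globular set, $s_k(u)$ and $t_k(u)$ denote its $k$-dimensional source and target, and $u\colon x\to y$ indicates its source and target of codimension one.
Two cells of equal dimension are \emph{parallel} if they are $0$-cells or share their source and target.

Let $T$ and $L$ be the monads on globular sets whose algebras are the strict and the weak $\omega$-categories respectively.
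Morphisms of $L$-algebras are called \emph{strict $\omega$-functors}.
The category of $L$-algebras is cocomplete, as $L$ is finitary \cite[Proposition~2.2.5]{FHM2}.
We write $\C{n}$ for the free weak $\omega$-category on an $n$-cell.
To \emph{freely adjoin} an $n$-cell with a given source and target is to take a pushout of the boundary inclusion $\partial\C{n}\to\C{n}$.

By definition, $L$ comes with a monad morphism $\arity\colon L\to T$ whose components are \emph{contractible}: if $\alpha$ and $\beta$ are parallel cells of $LX$, then every cell $\arity\alpha\to\arity\beta$ of $TX$ is the image of a cell $\alpha\to\beta$.
Through $\arity$, every strict $\omega$-category is a weak one.
For a weak $\omega$-category $(X,\xi)$, both maps in
\[
X\xleftarrow{\ \xi\ }LX\xrightarrow{\ \arity\ }TX
\]
are strict $\omega$-functors.
We write $x\mapsto[x]$ for the unit $X\to LX$, so that $\xi[x]=x$.

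\subsection{Whiskering operations}\label{subsec:whiskering}
A weak $\omega$-category has the following operations \cite[Definition~2.3.5 and Proposition~2.3.6]{FHM2}.
Each cell $x$ has an identity $\id(x)\colon x\to x$.
If $a$ is an $m$-cell and $b$ is an $n$-cell such that $t_k(a)=s_k(b)$, where $k=\min\{m,n\}-1\geq0$, then there is a composite $a\ast b$ of dimension $\max\{m,n\}$, of type
\[
a\ast b\colon
\begin{cases}
s_k(a)\to t_k(b)&\text{if }m=n,\\
a\ast s_{n-1}(b)\to a\ast t_{n-1}(b)&\text{if }m<n,\\
s_{m-1}(a)\ast b\to t_{m-1}(a)\ast b&\text{if }m>n.
\end{cases}
\]
Strict $\omega$-functors preserve these operations.
In a strict $\omega$-category they are the usual identities and $k$-composites, written in diagrammatic order.

A \emph{whiskering} by an $n$-cell $u$ is one of the partial functions $u\ast-$ and $-\ast u$ on cells of dimension at least $n$.
In particular, composition of $n$-cells with $u$ counts as whiskering.

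\subsection{Coherence}
Let $(X,\xi)$ be a weak $\omega$-category.

\begin{definition}
A pair of cells of $X$ is \emph{coherent} if it has the form $(\xi\alpha,\xi\beta)$, where $\alpha$ and $\beta$ are parallel cells of $LX$ with $\arity\alpha=\arity\beta$.
A cell $\gamma$ of $LX$ is \emph{degenerate} if $\arity\gamma$ is an identity, and we then call $\xi\gamma$ a \emph{coherence cell}.
\end{definition}

By contractibility, any $\alpha$ and $\beta$ as above are joined by a degenerate cell $\alpha\to\beta$.

Two expressions have coherent values whenever they are parallel as formal expressions in $LX$ and equal by the axioms for strict $\omega$-categories.
For example, for composable $n$-cells $a\colon x\to y$, $b$, and $c$, the pairs
\begin{equation}\label{eq:category}
\bigl((a\ast b)\ast c,\ a\ast(b\ast c)\bigr),\qquad
\bigl(\id(x)\ast a,\ a\bigr),\qquad
\bigl(a\ast\id(y),\ a\bigr)
\end{equation}
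are coherent, as one sees by replacing each variable with its image under $[-]$.
Likewise, if $W$ is a whiskering defined on a cell $a$, and we have cells $\theta\colon a\to b$ and $\theta'\colon b\to c$, then the following pairs are coherent:
\begin{equation}\label{eq:functor}
\bigl(W(\theta\ast\theta'),\ W\theta\ast W\theta'\bigr),\qquad
\bigl(W\id(a),\ \id(Wa)\bigr).
\end{equation}

\section{Equivalence cells}\label{sec:equivalences}

Throughout this section, we fix a weak $\omega$-category $(X,\xi)$.
All the properties of its equivalence cells that we need will be derived from the definition.

\subsection{Coinduction up to congruence}

\begin{definition}[{\cite{Cheng,FHM1}}]\label{def:equivalence}
For a set $S$ of cells, let $\Phi(S)$ consist of the cells $u\colon x\to y$ for which there are a cell $v\colon y\to x$ of $X$ and cells $u\ast v\to\id(x)$ and $v\ast u\to\id(y)$ belonging to $S$.
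The union of all $S$ with $S\subseteq\Phi(S)$ is the largest such set, and its members are the \emph{equivalences}.
We write $a\sim b$ if there is an equivalence $a\to b$.
\end{definition}

A strict $\omega$-functor $f$ satisfies $f(\Phi(S))\subseteq\Phi(f(S))$, so it preserves equivalences.

\begin{definition}
A \emph{congruence} on $X$ is an equivalence relation $\approx$ on its cells which relates only parallel cells, contains all coherent pairs, and is preserved by all whiskerings.
\end{definition}

Parallelism is a congruence, and congruences are closed under intersection.
Hence, for any set $S$ of positive-dimensional cells, there is a least congruence $\approx_S$ such that $a\approx_S b$ for every cell $a\to b$ in $S$.

Let $\approx$ be a congruence.
For each $n\geq1$, there is a category whose objects are the $(n-1)$-cells and whose morphisms are the $\approx$-classes of $n$-cells.
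Its composition is well defined because $\approx$ is preserved by whiskerings, and the axioms hold by \eqref{eq:category}.
We call an $n$-cell \emph{invertible modulo $\approx$} if its class is an isomorphism.
We write $a\approx^+b$ if some cell $a\to b$ is invertible modulo $\approx$.

\begin{lemma}\label{lem:plus}
Let $\approx$ be a congruence.
\begin{enumerate}
\item Coherence cells are invertible modulo $\approx$.
\item If $\theta\colon a\to b$ is invertible modulo $\approx$, then so is $W\theta$ for every whiskering $W$ defined on $a$.
\item The relation $\approx^+$ is a congruence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a degenerate cell $\gamma\colon\alpha\to\beta$, choose a degenerate cell $\gamma'\colon\beta\to\alpha$.
Then $\gamma\ast\gamma'$ and $\id(\alpha)$ are parallel and have the same image in $TX$, so $\xi\gamma\ast\xi\gamma'\approx\id(\xi\alpha)$.
Symmetrically, $\xi\gamma'\ast\xi\gamma\approx\id(\xi\beta)$.

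(2) Let $\theta'$ be an inverse of $\theta$ modulo $\approx$.
By \eqref{eq:functor}, we have
\[
W\theta\ast W\theta'\approx W(\theta\ast\theta')\approx W\id(a)\approx\id(Wa),
\]
and symmetrically $W\theta'\ast W\theta\approx\id(Wb)$.

(3) Being isomorphic is an equivalence relation, and it relates only parallel cells.
It contains the coherent pairs by (1), and is preserved by whiskerings by (2).
\end{proof}

\begin{theorem}\label{thm:up-to}\leavevmode
\begin{enumerate}
\item Let $S$ be a set of positive-dimensional cells, each of which is invertible modulo $\approx_S$.
Then every cell in $S$ is an equivalence.
\item The relation $\sim$ is a congruence, and the equivalences are exactly the cells invertible modulo $\sim$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $I$ be the set of all cells invertible modulo $\approx_S$.
Since $S\subseteq I$, the congruence $\approx_S^+$ relates the source and target of each cell in $S$.
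By minimality,
\[
{\approx_S}\subseteq{\approx_S^+}.
\]
In other words, whenever $a\approx_S b$, there is a cell $a\to b$ in $I$.
Now any $u\colon x\to y$ in $I$ admits a cell $v$ with $u\ast v\approx_S\id(x)$ and $v\ast u\approx_S\id(y)$, so $I\subseteq\Phi(I)$.
Thus all cells in $I$ are equivalences.

(2) Let $S$ be the set of equivalences.
It satisfies the hypothesis of (1) because $S\subseteq\Phi(S)$.
The argument above gives $I=S$, so ${\approx_S^+}={\sim}$.
Therefore ${\sim}\subseteq{\approx_S}\subseteq{\approx_S^+}={\sim}$, and both assertions follow.
\end{proof}

\begin{definition}
An \emph{inverse datum} for a cell $u\colon x\to y$ is a quadruple $(v,w,p,q)$ of cells
\[
v,w\colon y\to x,\qquad p\colon u\ast v\to\id(x),\qquad q\colon w\ast u\to\id(y).
\]
It is a \emph{witness} for $u$ if $p$ and $q$ are equivalences.
\end{definition}

By Definition~\ref{def:equivalence}, every equivalence has a witness with $v=w$.

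\begin{corollary}\label{cor:flat}
Let $S$ be a set of positive-dimensional cells, each of which has an inverse datum $(v,w,p,q)$ with $p,q\in S$.
Then every cell in $S$ is an equivalence.
\end{corollary}
\begin{proof}
Modulo $\approx_S$, each cell in $S$ has a left and a right inverse, and so is invertible.
Apply Theorem~\ref{thm:up-to}(1).
\end{proof}

\subsection{Composition with an equivalence}
For parallel cells $a$ and $b$, let $\tau_1X(a,b)$ be the category whose objects are the cells $a\to b$ and whose morphisms are the $\sim$-classes $\eqclass{\theta}$ of cells between them (cf.\ \cite[Appendix~B]{FHM3}).
By Theorem~\ref{thm:up-to}(2), this is a category, and $\eqclass{\theta}$ is an isomorphism if and only if $\theta$ is an equivalence.
Strict $\omega$-functors induce functors between such categories, and so do whiskerings by \eqref{eq:functor}.
The next statement is proved just as it is for bicategories.

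\begin{proposition}\label{prop:division}
Let $u\colon x\to y$ be an equivalence and let $z$ be a cell parallel to $x$.
Then
\[
u\ast-\colon\tau_1X(y,z)\to\tau_1X(x,z)
\qquad\text{and}\qquad
-\ast u\colon\tau_1X(z,x)\to\tau_1X(z,y)
\]
are equivalences of categories.
\end{proposition}
\begin{proof}
We treat the first functor, the second being its mirror image.
Choose a witness $(w,w,p,q)$ for $u$.
For each $a\colon y\to z$, consider the cells
\[
w\ast(u\ast a)\longrightarrow(w\ast u)\ast a\xrightarrow{\ q\ast a\ }\id(y)\ast a\longrightarrow a,
\]
where the outer two are the images under $\xi$ of chosen degenerate cells $[w]\ast([u]\ast[a])\to([w]\ast[u])\ast[a]$ and $\id([y])\ast[a]\to[a]$.
All three are equivalences, by Lemma~\ref{lem:plus} applied to $\sim$.

Each of the three is natural in $a$, because the two paths around its naturality square at $\theta\colon a\to b$ form a coherent pair.
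For the outer cells, this holds because degenerate cells become identities in $TX$.
For the middle one, write $q\colon c\to d$.
The two paths are then the values of the parallel cells $([c]\ast[\theta])\ast([q]\ast[b])$ and $([q]\ast[a])\ast([d]\ast[\theta])$, which agree in $TX$ by the interchange law.

Thus $w\ast(u\ast-)$ is isomorphic to the identity functor.
Using $p$ in place of $q$, so is $u\ast(w\ast-)$.
\end{proof}

\section{\texorpdfstring{$\omega$}{omega}-equifibrations}\label{sec:equifibrations}

In this section, we show that $\omega$-equifibrations lift witnesses, and we deduce the main theorem by iterating this fact.

\subsection{Lifting witnesses}

\begin{definition}[{\cite{FHM3}}]
An \emph{$\omega$-equifibration} is a strict $\omega$-functor $f\colon X\to Y$ between weak $\omega$-categories with the following property: for every cell $x$ of $X$, every equivalence of $Y$ with source $fx$ is the image of an equivalence of $X$ with source $x$.
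\end{definition}

\begin{lemma}\label{lem:lifting}
Let $f\colon X\to Y$ be an $\omega$-equifibration.
Let $F\colon\tau_1X(a,b)\to\tau_1X(a',b')$ be a composite of whiskerings, and let $F'\colon\tau_1Y(fa,fb)\to\tau_1Y(fa',fb')$ be the composite of the whiskerings by the images of the same cells.
Assume that $F$ is essentially surjective and $F'$ is fully faithful.

Then, for any cells $c\colon a'\to b'$ and $v\colon fa\to fb$ and any equivalence $p\colon F'v\to fc$, there are a cell $\bar v\colon a\to b$ and an equivalence $\bar p\colon F\bar v\to c$ with $f\bar v=v$ and $f\bar p=p$.
The same holds with the directions of $p$ and $\bar p$ reversed.
\end{lemma}
\begin{proof}
Let $\pi\colon fc\to F'v$ be the isomorphism $\eqclass{p}^{-1}$, or $\eqclass{p}$ in the reversed case.
Choose a cell $v_0\colon a\to b$ and an isomorphism $\pi_0\colon c\to Fv_0$.
Since $fF=F'f$ and $F'$ is fully faithful, there is an equivalence $\theta\colon fv_0\to v$ with $f\pi_0\ast F'\eqclass{\theta}=\pi$.
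Lift $\theta$ to an equivalence $\bar\theta\colon v_0\to\bar v$.
Then $f\bar v=v$, and $f$ sends the isomorphism
\[
\bar\pi=\pi_0\ast F\eqclass{\bar\theta}\colon c\to F\bar v
\]
to $\pi$.
Let $p_0$ be a representative of $\bar\pi^{-1}$, or of $\bar\pi$ in the reversed case, so that $fp_0\sim p$.
Lift an equivalence $fp_0\to p$ to an equivalence $p_0\to\bar p$.
Then $f\bar p=p$, and $\bar p$ represents the same isomorphism as $p_0$, so it is an equivalence of the required type.
\end{proof}

\begin{corollary}\label{cor:lift-witness}
Let $f\colon X\to Y$ be an $\omega$-equifibration and let $u\colon x\to y$ be an equivalence in $X$.
Then every witness $(v,w,p,q)$ for $fu$ is the image of a witness for $u$.
\end{corollary}
\begin{proof}
To lift $(v,p)$, apply Lemma~\ref{lem:lifting} to $u\ast-\colon\tau_1X(y,x)\to\tau_1X(x,x)$ and $c=\id(x)$.
To lift $(w,q)$, apply it to $-\ast u\colon\tau_1X(y,x)\to\tau_1X(y,y)$ and $c=\id(y)$.
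The hypotheses hold by Proposition~\ref{prop:division} for $u$ and $fu$.
\end{proof}

\subsection{The right lifting property}

\begin{definition}\label{def:E}
Let $n\geq1$.
We index cells by finite words $\phi$ in $\{0,1\}$, writing $\varepsilon$ for the empty word.
Start with $\C{n}$, and call its generating $n$-cell $u_\varepsilon$.
At stage $m=0,1,2,\dots$, freely adjoin an inverse datum $(v_\phi,w_\phi,u_{\phi0},u_{\phi1})$ for $u_\phi$, for each word $\phi$ of length $m$.
We write $\E{n}$ for the colimit, and $j^n\colon\C{n-1}\to\E{n}$ for the strict $\omega$-functor picking out the source of $u_\varepsilon$.
\end{definition}

This is the weak $\omega$-category $\mathcal{E}^n_\FF$ of \cite{FHM3}, in the presentation given in Subsection~5.3 there.
A strict $\omega$-functor $\E{n}\to X$ amounts to a family $(u_\phi,v_\phi,w_\phi)_\phi$ of cells of $X$ such that $u_\varepsilon$ is an $n$-cell and each $(v_\phi,w_\phi,u_{\phi0},u_{\phi1})$ is an inverse datum for $u_\phi$.
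We call such a family a \emph{system} in $X$.

\begin{theorem}\label{thm:main}
The $\omega$-equifibrations are exactly the strict $\omega$-functors between weak $\omega$-categories that have the right lifting property with respect to $\{\,j^n\colon\C{n-1}\to\E{n}\mid n\geq1\,\}$.
\end{theorem}
\begin{proof}
In any system, all the cells $u_\phi$ are equivalences, by Corollary~\ref{cor:flat} applied to the set of these cells.
So all the inverse data in a system are witnesses.

Let $f\colon X\to Y$ be an $\omega$-equifibration.
A lifting problem against $j^n$ consists of an $(n-1)$-cell $x$ of $X$ and a system $(u_\phi,v_\phi,w_\phi)_\phi$ in $Y$ such that $u_\varepsilon$ has source $fx$.
Lift $u_\varepsilon$ to an equivalence $\bar u_\varepsilon$ with source $x$.
Once $u_\phi$ has been lifted to an equivalence $\bar u_\phi$, Corollary~\ref{cor:lift-witness} lifts $(v_\phi,w_\phi,u_{\phi0},u_{\phi1})$ to a witness $(\bar v_\phi,\bar w_\phi,\bar u_{\phi0},\bar u_{\phi1})$ for $\bar u_\phi$.
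In particular, $\bar u_{\phi0}$ and $\bar u_{\phi1}$ are equivalences.
By induction on the length of $\phi$, we obtain a system in $X$ that solves the lifting problem.

Conversely, let $f\colon X\to Y$ have the lifting property, and let $u\colon fx\to y$ be an equivalence $n$-cell of $Y$.
By repeatedly choosing witnesses, extend $u$ to a system with $u_\varepsilon=u$.
This lifts to a system in $X$ whose first cell $\bar u_\varepsilon$ has source $x$.
That cell is an equivalence lying over $u$.
\end{proof}

\subsection{Other models of \texorpdfstring{$\E{n}$}{En}}\label{subsec:other}
The statement in \cite[Subsection~4.3]{FHM3} allows $\E{n}$ to be any injective replacement of a marked $n$-cell with respect to a suitable set $K$.
We now check that this generality requires only the formal argument used there.

A \emph{marked} weak $\omega$-category has a distinguished set of positive-dimensional cells, which morphisms must preserve.
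Let $X^\natural$ be $X$ with its equivalences marked, and let $\mC{n}$ be $\C{n}$ with only its generating $n$-cell $c_n$ marked.
For a set $K$ of morphisms of marked weak $\omega$-categories, let $K^\pitchfork$ be the class of morphisms with the right lifting property against $K$.
A \emph{$K$-cofibration} is a morphism with the left lifting property against $K^\pitchfork$.
An object is \emph{$K$-injective} if its morphism to the terminal object is in $K^\pitchfork$.
Consider the following conditions.
\begin{enumerate}
\item[(K1)] For every $\omega$-equifibration $f$, we have $f^\natural\in K^\pitchfork$.
\item[(K2)] The marked cells of every $K$-injective object are equivalences.
\end{enumerate}

\begin{remark}
In \cite{FHM3}, condition (K2) asks that $(-)^\natural$ be right adjoint to the forgetful functor $U$ from $K$-injective objects.
This implies the form above: since $(-)^\natural$ is fully faithful, the unit $A\to(UA)^\natural$ is invertible as a strict $\omega$-functor, and it sends marked cells to equivalences.
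The third condition imposed in \cite{FHM3} will not be needed.
\end{remark}

\begin{theorem}\label{thm:general}
Let $K$ satisfy \textup{(K1)} and \textup{(K2)}.
For each $n\geq1$, let $i^n\colon\mC{n}\to E^n$ be a $K$-cofibration with $K$-injective codomain.
Then the $\omega$-equifibrations are exactly the strict $\omega$-functors with the right lifting property against the strict $\omega$-functors $\C{n-1}\to E^n$ picking out the source of $i^n(c_n)$, for $n\geq1$.
\end{theorem}
\begin{proof}
By (K2), every strict $\omega$-functor out of $E^n$ sends marked cells, and in particular $i^n(c_n)$, to equivalences.

Let $f\colon X\to Y$ be an $\omega$-equifibration, and consider a lifting problem given by a cell $x$ of $X$ and a map $g\colon E^n\to Y$.
Lift the equivalence $gi^n(c_n)$ to an equivalence with source $x$.
This gives a commutative square of marked objects from $i^n$ to $f^\natural$.
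It has a diagonal filler by (K1), and this filler solves the original problem.

Conversely, let $f\colon X\to Y$ have the lifting property, and let $u\colon fx\to y$ be an equivalence $n$-cell.
As identities are equivalences, $Y\to1$ is an $\omega$-equifibration and $1^\natural$ is terminal.
So $Y^\natural$ is $K$-injective by (K1), and $u\colon\mC{n}\to Y^\natural$ extends along $i^n$.
Lift this extension through $f$, starting at $x$.
The image of $i^n(c_n)$ is then an equivalence over $u$ with source $x$.
\end{proof}

The main example in \cite{FHM3} is $K_\FF=\{\,\mC{n}\to\FF^n\mid n\geq1\,\}$, where $\FF^n$ is obtained from $\mC{n}$ by freely adjoining an inverse datum $(v,w,p,q)$ for $c_n$ and marking $p$ and $q$.
For this set, (K1) is Corollary~\ref{cor:lift-witness} and (K2) is Corollary~\ref{cor:flat}.
Hence Theorem~\ref{thm:general} applies to every model obtained from $K_\FF$ by the ordinary or the algebraic small object argument.

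\appendix
\section{Half-adjoint equivalences}\label{app:half-adjoint}

Here we verify (K1) and (K2) for the second example of $K$ given in \cite[Appendix~C]{FHM3}.

\subsection{Whiskering in higher codimension}
We need to extend Proposition~\ref{prop:division} to cells of higher dimension.
The result is known (see \cite[Theorem~3.2.14]{FHM2}).
We include a proof, which uses the idea of \emph{padding} from \cite{FHM2}; a similar technique appears in \cite{CH}.

\begin{proposition}\label{prop:division-general}
In a weak $\omega$-category $(X,\xi)$, every functor $\tau_1X(a,b)\to\tau_1X(a',b')$ given by whiskering by an equivalence is an equivalence of categories.
\end{proposition}
\begin{proof}
For parallel $(m-1)$-cells $a$ and $b$, let $\tau_0X(a,b)$ be the set of $\sim$-classes of $m$-cells $a\to b$.
The hom-sets of the categories in question are of this form, and so are their sets of isomorphism classes.
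It therefore suffices to show that whiskering by an equivalence $n$-cell, for $n\leq m$, induces bijections between such sets.

We fix $m$ and use descending induction on $n$.
For $n=m$, we are composing with an isomorphism in a category.
Let $n<m$, and let $u\colon x\to y$ be an equivalence $n$-cell.
We treat $u\ast-$ on $\tau_0X(a,b)$, the case of $-\ast u$ being its mirror image.

Let $A$ be a composite of whiskerings in $LX$ that can be applied to $m$-cells $[a]\to[b]$.
The formulas of Subsection~\ref{subsec:whiskering} prescribe the $k$-source $s_kA$ and the $k$-target $t_kA$ of its values for each $k<m$, even if there is no cell $a\to b$.
We say that $A$ is \emph{bijective} if $z\mapsto\xi(A[z])$ induces a bijection
\[
\tau_0X(a,b)\to\tau_0X(\xi s_{m-1}A,\ \xi t_{m-1}A).
\]
We say that two such composites $A$ and $B$ \emph{match} if
\begin{itemize}
\item $s_{n-1}A=s_{n-1}B$ and $t_{n-1}A=t_{n-1}B$,
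\item $\arity s_kA=\arity s_kB$ and $\arity t_kA=\arity t_kB$ for all $k<m$, and
\item $\arity A[z]=\arity B[z]$ for all $z\colon a\to b$.
\end{itemize}

We claim that if $A$ and $B$ match, then $A$ is bijective if and only if $B$ is.
Suppose that their $(k-1)$-sources and $(k-1)$-targets agree, where $n\leq k<m$.
By contractibility, there are degenerate cells $\gamma\colon s_kB\to s_kA$ and $\delta\colon t_kA\to t_kB$.
Replace $A$ by $(\gamma\ast A(-))\ast\delta$.
The new $A$ still matches $B$, and now their $k$-sources and $k$-targets agree.
By the inductive hypothesis, the replacement does not affect bijectivity, since $\xi\gamma$ and $\xi\delta$ are equivalences of dimension $k+1>n$.
After we have done this for $k=n,\dots,m-1$, the two induced functions have the same codomain, and each pair $(\xi A[z],\xi B[z])$ is coherent.
The two functions are then equal, which proves the claim.

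Choose a witness $(w,w,p,q)$ for $u$, and write $q\colon c\to d$, so that $c=w\ast u$ and $d=\id(y)$.
Let $a_n$ and $b_n$ be the prescribed $n$-source and $n$-target of cells $a\to b$; these are $a$ and $b$ if $m=n+1$, and $s_n(a)$ and $t_n(b)$ otherwise.
By the strict unit, interchange, and associative laws respectively, the composites in each of the following rows match:
\[
\begin{array}{ccc}
\id([y])\ast- &\text{and}& \text{the empty composite},\\[2pt]
([c]\ast-)\ast([q]\ast[b_n]) &\text{and}& ([q]\ast[a_n])\ast([d]\ast-),\\[2pt]
{[w]}\ast([u]\ast-) &\text{and}& ([w]\ast[u])\ast-.
\end{array}
\]
The first row shows that $d\ast-$ is bijective on $\tau_0X(a,b)$.
The second row then shows the same for $c\ast-$, by the inductive hypothesis for the equivalence $(n+1)$-cells $q\ast a_n$ and $q\ast b_n$.
By the third row, $w\ast(u\ast-)$ is bijective on $\tau_0X(a,b)$.
Exchanging the roles of $u$ and $w$, we see that $u\ast(w\ast-)$ is bijective on $\tau_0X(u\ast a,u\ast b)$.
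So $w\ast-$ is both surjective and injective on the latter set, and it follows that $u\ast-$ is bijective on $\tau_0X(a,b)$.
\end{proof}

\subsection{The set \texorpdfstring{$K_\HH$}{KH}}

\begin{definition}[{\cite[Appendix~C]{FHM3}}]
Let $n\geq1$, and write $u\colon x\to y$ for the generating $n$-cell of $\C{n}$.
Freely adjoin a cell $v\colon y\to x$, and fix coherence cells
\[
\check\lambda\colon u\to\id(x)\ast u,\qquad
\alpha\colon(u\ast v)\ast u\to u\ast(v\ast u),\qquad
\rho\colon u\ast\id(y)\to u.
\]
Next, freely adjoin $p\colon\id(x)\to u\ast v$, and put $e=(\check\lambda\ast(p\ast u))\ast\alpha$.
Finally, freely adjoin
\[
q\colon v\ast u\to\id(y)\qquad\text{and}\qquad r\colon\id(u)\to(e\ast(u\ast q))\ast\rho.
\]
Let $\HH^n$ be the result, with $u$, $p$, $q$, and $r$ marked.
Let $K_\HH$ be the set of morphisms $\mC{n}\to\HH^n$ picking out $u$, for $n\geq1$.
\end{definition}

\begin{proposition}
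The set $K_\HH$ satisfies \textup{(K1)} and \textup{(K2)}, so Theorem~\ref{thm:general} applies to it.
\end{proposition}
\begin{proof}
Let $S$ be the set of marked cells of a $K_\HH$-injective object.
Each $u\colon x\to y$ in $S$ admits a cell $v$ with $\id(x)\approx_S u\ast v$ and $v\ast u\approx_S\id(y)$.
Thus (K2) follows from Theorem~\ref{thm:up-to}(1).

For (K1), let $f\colon X\to Y$ be an $\omega$-equifibration and let $\bar u\colon\bar x\to\bar y$ be an equivalence $n$-cell of $X$.
Take a morphism $\HH^n\to Y^\natural$ sending $u$ to $f\bar u$, and denote the images of the cells of $\HH^n$ by the same letters.
By Proposition~\ref{prop:division}, the reversed case of Lemma~\ref{lem:lifting} applies to $\bar u\ast-$ and $c=\id(\bar x)$.
It lifts $(v,p)$ to a pair $(\bar v,\bar p)$ with $\bar p$ an equivalence.

The cells $\bar u$, $\bar v$, and $\bar p$ determine cells $\bar e$ and $\bar\rho$ over $e$ and $\rho$, and these are equivalences by Lemma~\ref{lem:plus} and Theorem~\ref{thm:up-to}(2).
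By Proposition~\ref{prop:division-general}, the reversed case of Lemma~\ref{lem:lifting} also applies to
\[
F=(\bar e\ast(\bar u\ast-))\ast\bar\rho\colon\ \tau_1X(\bar v\ast\bar u,\id(\bar y))\to\tau_1X(\bar u,\bar u)
\]
and $c=\id(\bar u)$.
It lifts $(q,r)$ to a pair $(\bar q,\bar r)$ with $\bar r$ an equivalence.
Since $F\bar q\sim\id(\bar u)$, the class of $\bar u\ast\bar q$ is an isomorphism.
As $\bar u\ast-$ is fully faithful on $\tau_1X(\bar y,\bar y)$, the cell $\bar q$ is an equivalence too.
These cells define the required diagonal filler $\HH^n\to X^\natural$.
\end{proof}

\end{document}
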